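# Graph braid groups quasi-isometric to right-angled Artin groups: the classification for seven or more strands

Claude

*Autonomous unpublished manuscript*

**Abstract.** An and Oh asked which graph braid groups are quasi-isometric to right-angled Artin groups (RAAGs), and answered the question for free groups. We answer it for every graph and every number of strands $n\ge7$: the group $B_n(\Gamma)$ is quasi-isometric to a RAAG if and only if it is a RAAG. The bound $7$ is optimal.

## 1. Introduction

Let $\Gamma$ be a finite connected graph, and let $B_n(\Gamma)$ be the fundamental group of the space of $n$-point subsets of $\Gamma$. A vertex is *essential* if its valence is at least $3$. We ignore all other vertices, so an *edge* is a component of the complement of the essential vertices. An edge is *inner* if it joins two distinct essential vertices. The other edges are loops or pendant edges.

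Let $\Gamma^\circ$ be the multigraph formed by the essential vertices and inner edges. Call $\Gamma$ *linear* if $\Gamma^\circ$ is empty, a point or a path. Equivalently, $\Gamma$ contains no topological copy of either of the following:

- $S_0$, a circle with two pendant edges attached at distinct points;
- $T_0$, the tree with four essential vertices, all trivalent, for which $T_0^\circ$ is a tripod.

### Previous results

Kim, Ko and Park [KKP, Theorems A and B] proved that *for $n\ge5$, $B_n(\Gamma)$ is isomorphic to a RAAG if and only if $\Gamma$ is linear.* Their obstructions are homological and do not address quasi-isometries.

An and Oh [AO2, Question 1] asked which graph braid groups are quasi-isometric to RAAGs. Their first main theorem determines those quasi-isometric to free groups, that is, to hyperbolic RAAGs. For $n\ge4$ the condition is that $\Gamma$ has at most one essential vertex.

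In the non-hyperbolic case, the results I know of concern two-dimensional groups. There are examples, sufficient conditions and obstructions for $n=2$ and trees with loops attached [Oh, AO1, AO2], and $4$-strand tree braid groups reduce to that case [AO1]. The later paper [AOP] treats all $n$, but studies RAAG subgroups.

### New results

**Theorem A.** *Let $\Gamma$ be a finite connected graph and let $n\ge7$. The following are equivalent.*

1. *$B_n(\Gamma)$ is quasi-isometric to a RAAG.*
2. *$B_n(\Gamma)$ is commensurable with a RAAG.*
3. *$B_n(\Gamma)$ is isomorphic to a RAAG.*
4. *$\Gamma$ is linear.*

**Theorem B.** *$B_6(T_0)$ has a subgroup of index $6$ that is isomorphic to a subgroup of index $6$ in a RAAG. Hence Theorem A is false for $n=6$.*

The implication (4)⇒(3) is in [KKP], and (3)⇒(2)⇒(1) is trivial. The new statements are (1)⇒(4) and Theorem B. We do not give a classification for $n\le6$.

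### Method

The product regions that detect non-linearity usually contain no top-dimensional flats, so the tools of [Oh, AO2] do not apply to them. Section 3 shows that quasi-isometries preserve them nevertheless. It adapts the Morse quasiflats of Huang, Kleiner and Stadler [HKS] and Bowditch's treatment of products of trees [B3]. It is shown in [HKS] that quasi-isometries between universal covers of compact special complexes preserve Morse flats. We do not assume specialness, and we prove directly what we need.

Sections 4 and 5 describe product regions in Świątkowski's complex. They are analogous to the legal-pair subcomplexes of [AOP]. Sections 6 and 7 translate these regions into a fundamental domain of the RAAG and contradict its finiteness. For two strands this idea appears in [Oh, AO2].

## 2. Cube complexes

CAT(0) cube complexes carry the $\ell^1$ metric. Write $B\preceq B'$ if $B$ lies in a bounded neighbourhood of $B'$, and $B\approx B'$ if $B\preceq B'\preceq B$. For a convex subcomplex $C$, let $\mathcal H(C)$ be the set of hyperplanes crossing $C$. We use the Helly property and the following standard facts about convex subcomplexes (see [BHS, §2]).

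- The gate projection of $C'$ to $C$ is convex, with hyperplane set $\mathcal H(C)\cap\mathcal H(C')$. We call it the *coarse intersection*. For $r\ge d(C,C')$, its Hausdorff distance from $N_r(C)\cap N_r(C')$ is bounded in terms of $r$. It equals $C\cap C'$ if that is nonempty.
- $C$ is parallel to a subcomplex of $C'$ if and only if $\mathcal H(C)\subseteq\mathcal H(C')$.
- The parallel copies of $C$ span a convex subcomplex $C\times C^\perp$, the *parallel set*. Here $\mathcal H(C^\perp)$ consists of the hyperplanes that cross every member of $\mathcal H(C)$.

We regard $C^\perp$ as a fibre $\{c\}\times C^\perp$, and call such subcomplexes *factors*. They are exactly the convex subcomplexes $Q$ with $Q=Q^{\perp\perp}$, so parallel copies of factors are factors.

Call $C$ *minimal* if it has no proper convex subcomplex $\approx C$. Leafless convex subtrees are minimal. If $C$ is minimal and $C\preceq C'$, then $\mathcal H(C)\subseteq\mathcal H(C')$.

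**Lemma 2.1.** *Let $C_1,\dots,C_m$ be convex subcomplexes, and suppose that no hyperplane separating some $C_i$ from some $C_k$ lies in $\mathcal H(C_i^\perp)$. Then their convex hull $C$ satisfies $\mathcal H(C^\perp)=\bigcap_i\mathcal H(C_i^\perp)$. Consequently, the coarse intersection of two factors is a factor.*

*Proof.* A hyperplane of $C$ that crosses no $C_i$ separates some $C_i$ from some $C_k$. By hypothesis it separates their parallel sets, so it crosses every member of $\mathcal H(C_i^\perp)\cap\mathcal H(C_k^\perp)$. This gives the equality. For $m=2$, the hypothesis holds once $C_1,C_2$ are replaced by parallel copies at minimal distance. ∎

A *labelled complex* is the universal cover $Y$ of a compact nonpositively curved cube complex whose oriented edges carry labels, such that parallel edges have equal labels and the edges leaving any vertex have distinct labels. Let $\nu$ be the number of vertices of the quotient.

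A path in $Y$ is determined by its initial vertex and its labels. So a deck transformation taking a vertex $(c,y)$ of $C\times C^\perp$ to $(c,y')$ preserves this product and acts trivially on the first coordinate. These transformations form a group $G(C)$, which has at most $\nu$ orbits of vertices on $C^\perp$. In particular, *the stabiliser of a factor has $\nu$-dense orbits on its vertices.*

The universal cover of the Salvetti complex of a RAAG $A$ is labelled, and we identify it with $A$. For a set $\Sigma$ of standard generators, let $\operatorname{lk}\Sigma$ be the set of generators adjacent to all of $\Sigma$ in the defining graph. Each coset $gA_\Sigma$ is a minimal convex subcomplex, with $(gA_\Sigma)^\perp=gA_{\operatorname{lk}\Sigma}$. Every factor is such a coset. Left multiplication by an element of $A_{\operatorname{lk}\Sigma}$ has bounded displacement on $A_\Sigma$.

## 3. Rigid products of trees

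A *bush* is a leafless convex subtree quasi-isometric to the $4$-regular tree. A bush $C$ is *rigid* if there are a bush $C_1\subseteq C^\perp$ and an integer $\kappa$ with the following property: no hyperplane crosses all the hyperplanes of a $\kappa\times\kappa$ square in $Z=C\times C_1$.

**Proposition 3.1.** *Let $X,Y$ be labelled complexes, $C\subseteq X$ a rigid bush, and $\lambda\ge1$. There is $D$ such that, for every $(\lambda,\lambda)$-quasi-isometry $\phi:X\to Y$, there are a minimal convex subcomplex $C'\subseteq Y$ and a fibre $C'^\perp$ with*
$$d_H(\phi(C),C')\le D,\qquad d_H(\phi(C^\perp),C'^\perp)\le D.$$

In this section, "uniform" means independent of $\phi$ once $\lambda$ is fixed.

### 3.1. Taut discs

Let $M$ be an asymptotic cone of a $d$-dimensional CAT(0) cube complex, with arbitrary base points. It is a complete geodesic median space of rank at most $d$. It also carries a CAT(0) metric within a factor $\sqrt d$ of the given one. Convexity refers to the median structure.

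A *box* is an isometrically embedded $\ell^1$-product of nondegenerate compact intervals, and a *rectangle* is a $2$-box. The convex hull of a box is the product of the median intervals spanned by its sides at a corner.

Every finite subset of $M$ lies in the vertex set of an isometrically embedded finite CAT(0) complex $L$ of boxes, with the $\ell^1$ metric [B2]. (Take the finite median subalgebra it generates, choose a geodesic for each wall, transport it to parallel edges, and fill in the boxes.) This gives an approximation principle.

> **(Ap)** Given finitely many continuous maps from a disc to $M$, a finite subset of $M$, and $\delta>0$, there is such an $L$, with cells of diameter $<\delta$ and the finite set among its vertices, such that each map is $\delta$-close to a continuous map into the $2$-skeleton $L^{(2)}$.

Indeed, triangulate the disc finely and include the images of its vertices in $L$. Extend over the simplices using the CAT(0) geodesics of $L$. Then subdivide $L$ finely and push the maps into the $2$-skeleton.

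Call an embedded closed disc $\Delta\subseteq M$ *taut* if every continuous $g:\Delta\to M$ that is the identity on $\partial\Delta$ satisfies $g(\Delta)\supseteq\Delta$. Homeomorphisms of cones preserve tautness.

**Lemma 3.2.**

(a) *Subdiscs of taut discs are taut.*

(b) *If $\Delta$ is taut and a continuous map $g:\Delta\to M$ moves $\partial\Delta$ by at most $\delta$, then $g(\Delta)$ contains every point of $\Delta$ at distance more than $\sqrt d\,\delta$ from $\partial\Delta$.*

(c) *A taut rectangle is convex and is not a face of a $3$-box. Conversely, a convex rectangle is taut if none of its subrectangles is a face of a $3$-box.*

(d) *Let $B$ be a compact set lying in the interior of each of finitely many taut discs. There is a complex $L$ such that each disc agrees near $B$ with a union of $2$-cells of $L$ contained in that disc.*

*Proof.* For (a), extend a map by the identity. For (b), attach to $g$ the CAT(0) geodesic homotopy from $g|_{\partial\Delta}$ to the identity.

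(c) A face of a $3$-box is not taut, since the other five faces fill its boundary. Suppose that a side $I$ of a rectangle $I\times J$ is not the whole interval $[a,b]$ between its ends. Another geodesic $I'$ from $a$ to $b$ misses a point of $I$. Then $I'\times J$, together with discs in $[a,b]\times\partial J$, is a filling that misses a point of the rectangle. So taut rectangles have convex sides, and hence are convex.

For the converse, let $R$ be the rectangle, and suppose that a filling $g$ misses an interior point $p$. Apply (Ap) to $g$ and the corners of $R$. Since $R$ is convex, it is a subcomplex of $L$. For small $\delta$ the approximation $g'$ misses a neighbourhood of $p$, so we may assume that $p$ is interior to a $2$-cell.

That cell is maximal in $L$, so its interior is open in $L$. The gate map $\pi:L\to R$ has connected fibres, and therefore $\pi^{-1}(p)=\{p\}$. Thus $\pi g':R\to R$ misses $p$ and moves $\partial R$ by at most $\delta$. For small $\delta$ this is impossible, by degree.

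(d) By (Ap) and (b), we can arrange that a neighbourhood of $B$ in each disc $\Delta$ lies in $L^{(2)}$, with cells much smaller than this neighbourhood. For an open $2$-cell $\sigma$ near $B$, the set $\sigma\cap\Delta$ is closed in $\sigma$. It is also open in $\sigma$, by invariance of domain. So it is empty or all of $\sigma$. Finally, the $1$-skeleton of $L$ is nowhere dense in $\Delta$. ∎

**Lemma 3.3.** *Let $\mathsf Z$ be a product of two $\mathbb R$-trees in which every point has valence at least $4$. Let $f:\mathsf Z\to M$ be a topological embedding that sends every rectangle (product of two segments) to a taut disc. Then the image of every rectangle lies in a convex rectangle of $M$.*

*Proof.* *Step 1.* Let $I\subseteq\mathsf Z$ be a horizontal or vertical segment. By the valence assumption, $I$ is the intersection of two rectangles that contain it in their interiors. By Lemma 3.2(d), $f(I)$ is a finite union of sides of $2$-cells lying in a taut disc. By (a) and (c) these cells are convex. So $f(I)$ is a finite concatenation of convex arcs.

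*Step 2.* Let $R$ be a rectangle in the interior of a larger rectangle $R'$. By Lemma 3.2, $f(R)$ is covered by finitely many convex rectangles $\sigma\subseteq f(R')$. Convex arcs in $\sigma$ are parallel to its sides.

At a point of $f^{-1}(\operatorname{int}\sigma)$, Step 1 shows that the four horizontal and vertical germs go bijectively to the four axis-parallel germs of $\sigma$. Opposite germs go to opposite germs, because they locally separate the other two. Hence $f^{-1}$ sends axis-parallel segments of $\operatorname{int}\sigma$ to horizontal or vertical segments, and preserves perpendicularity. So $f^{-1}|_\sigma$ is a product map onto a subrectangle of $R'$.

Thus $R$ has a finite grid subdivision such that $f$ sends each small rectangle onto a convex rectangle by a product map.

*Step 3.* Let $\alpha,\alpha'$ be the images of consecutive edges of a grid line, meeting at $q$. No subarcs of $\alpha$ and $\alpha'$ starting at $q$ span a rectangle. Otherwise they would span a $3$-box with the image of a transverse grid edge, since the three arcs would pairwise span rectangles. That box would have a taut face.

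Now suppose that $[a,q]$ and $[q,b]$ are convex arcs meeting only at $q$. Then $q\in[a,b]$. A point $x\in[a,b]$ outside both arcs gives a rectangle with corners $q$, $m(a,q,x)$, $x$, $m(b,q,x)$, where $m$ is the median. By induction, the image of each grid line is a convex arc.

Opposite sides of a small rectangle cross the same walls of $M$, and adjacent sides cross disjoint sets of walls. So the same holds for the four sides of $f(R)$, and they bound a convex rectangle. By tautness this rectangle contains $f(R)$. ∎

### 3.2. Proof of Proposition 3.1

**Step 1: in every cone of $X$ based in $Z$, the rectangles of the limit $\mathsf Z$ of $Z$ are taut.**

They are convex. Suppose that one is a face of a $3$-box. Approximate the eight corners by vertices, choosing the bottom four to be the corners of a rectangle in $Z$. Let $r_i$ be the scaling sequence.

A hyperplane that splits these eight vertices other than by a coordinate partition violates a betweenness relation which holds in the limit. There are only $o(r_i)$ such hyperplanes. So each coordinate partition is induced by a number of hyperplanes tending to infinity.

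A hyperplane separating top from bottom crosses all hyperplanes of the other two kinds. It therefore crosses all hyperplanes of $Z$ lying between two of the same kind. This contradicts rigidity, so Lemma 3.2(c) proves Step 1.

Consequently, Lemma 3.3 applies to the restriction to $\mathsf Z$ of any ultralimit $f$ of $(\lambda,\lambda)$-quasi-isometries $X\to Y$.

Let $E\subseteq Z$ be a product of two lines, and let $E(p,r)$ be its square of side $2r$ centred at $p$. A *sheet* in $Y$ is an isometrically embedded product of two combinatorial geodesics, finite or infinite. By extending its two coordinate functions, we see that a sheet is a $2$-Lipschitz retract of $Y$.

**Step 2: there are uniform $\varepsilon,D_0>0$ such that, if $R$ is a sheet and $\phi(E(p,r))\subseteq N_{\varepsilon r}(R)$, then $d(\phi(p),R)\le D_0$.**

Fix $\varepsilon<1/(6\lambda\sqrt d)$, where $d=\dim Y$. Take a sequence of counterexamples with $d(\phi_i(p_i),R_i)\to\infty$. By repeatedly halving $r_i$, arrange that the inclusion holds for $r_i$ and fails for $r_i/2$. Then $r_i\to\infty$.

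In the cone at scale $r_i$, the taut disc $f(E(p,1))$ lies within $\varepsilon$ of the limit sheet. The retraction onto that sheet moves the disc by at most $3\varepsilon$. By Lemma 3.2(b), the limit sheet contains $f(E(p,1/2))$. But some point of this set is at distance at least $\varepsilon/2$ from it, a contradiction.

**Step 3: $\phi(E)$ is uniformly Hausdorff-close to a convex subcomplex.**

Every convex rectangle in a cone is a limit of sheets. Indeed, approximate its corners by $o,x,z,y$ in cyclic order. Put $x'=m(o,x,z)$ and $y'=m(o,y,z)$, and take a sheet with corners $m(o,x',y')$, $x'$, $m(z,x',y')$, $y'$.

So by Lemma 3.3, for all large $r$ there is a sheet $R_r$ with $\phi(E(p,2r))\subseteq N_{\varepsilon r}(R_r)$. By Step 2, $\phi(E(p,r))\subseteq N_{D_0}(R_r)$. Local finiteness gives a limit sheet $R=\gamma_1\times\gamma_2$ with $\phi(E)\subseteq N_{D_0}(R)$.

A quasi-isometric embedding $\mathbb R^2\to\mathbb R^2$ is coarsely onto, with a bound depending only on its constants. Hence $R$ is a whole plane, and it lies uniformly near $\phi(E)$.

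Every vertex of the convex hull of $R$ lies on a sheet $R'$ obtained by replacing finite subpaths of $\gamma_1,\gamma_2$ by other geodesics. Since $R'\approx R$, Step 2 with large $r$ gives $\phi(E)\subseteq N_{D_0}(R')$. So $R'$ also lies uniformly near $\phi(E)$, which proves Step 3.

**Step 4: construction of $C'$.**

Fix lines $\ell',\ell''\subseteq C_1$ with no common end. Any line $\ell\subseteq C$ is uniformly close to the coarse intersection of $\ell\times\ell'$ and $\ell\times\ell''$. By Step 3, geodesics between points of $\phi(\ell)$ stay uniformly near $\phi(\ell)$. Any two points of $C$ lie on a line, so the same holds for $\phi(C)$.

A convex hull is obtained by adjoining intervals at most $d$ times [B1, §6]. So $\phi(C)$ is uniformly close to its hull $\widehat C$, which is therefore uniformly hyperbolic.

A convex subcomplex of $\widehat C$ that is $\approx\widehat C$ contains geodesics joining points far out towards the two ends of any $\phi(\ell)$. It is therefore uniformly dense in $\widehat C$. By local finiteness and Zorn's lemma there is a minimal such subcomplex $C'$.

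**Step 5: the fibres.**

Let $\phi_1,\phi_2$ be uniform quasi-isometries at finite distance from each other on $C$. The corresponding minimal subcomplexes $C_1',C_2'$ are parallel. Composing $\phi_1|_C$ and $\phi_2|_C$ with the gate map to $C_1'$ gives two uniform quasi-isometries at finite distance. They are uniformly close, because each point of $C$ is uniformly near the centre of an ideal tripod. So for $c\in C$, the point $\phi_2(c)$ is uniformly near the fibre $C_1'^\perp$ through the gate of $\phi_1(c)$.

Apply this to $\phi$ and $\phi g$, for $g\in G(C)$. It shows that $\phi(C^\perp)$ lies uniformly near $C'^\perp$. Now let $\bar\phi$ be a quasi-inverse of $\phi$, and apply it to the identity of $X$ and $\bar\phi a\phi$, for $a\in G(C')$. This gives the reverse inclusion. ∎

## 4. Blocks

From now on, the set $\mathcal V$ of essential vertices of $\Gamma$ is nonempty. By Świątkowski [Ś], the configuration space deformation retracts to the following compact nonpositively curved cube complex $K_n(\Gamma)$.

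- A vertex records the number of particles on each edge and on each essential vertex. The total is $n$, and each essential vertex holds at most one particle.
- A $1$-cell is a *move at* some $v\in\mathcal V$. It transfers one particle between $v$ and an edge, along a half-edge at $v$.
- Moves span a cube when they occur at distinct vertices and can be made simultaneously.

Label each move by its half-edge and direction. The universal cover $X$ is then a labelled complex, quasi-isometric to $B_n(\Gamma)$. Hyperplanes dual to moves at the same vertex never cross. For a vertex $x\in X$, write $x(e)$ for the number of particles on the edge $e$.

For $V\subseteq\mathcal V$, put $V^c=\mathcal V\setminus V$, and let $\partial V$ be the set of inner edges joining $V$ to $V^c$. Let $\Gamma_V$ consist of $V$ and all edges meeting $V$, with the edges of $\partial V$ made pendant. Connectedness of $V$ refers to $\Gamma^\circ$. If $V$ is connected, so is each $K_j(\Gamma_V)$.

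Choose a vertex $x\in X$ and integers $0\le\mu_e\le x(e)$ for $e\in\partial V$. The associated **$V$-block** $P$ is spanned by the vertices reachable from $x$ by moves at $V$, keeping at least $\mu_e$ particles on each $e\in\partial V$. These $\mu_e$ particles are *reserved*. The block *owns* the other particles in $\Gamma_V$, and their number $j$ is its *level*.

Adding configurations gives a local isometry
$$K_j(\Gamma_V)\times K_{n-j}(\Gamma_{V^c})\longrightarrow K_n(\Gamma).$$
Indeed, two available moves in one factor can fail to span a square only by sharing a vertex, or by competing for the only particle on an edge that the other factor does not use.

So $P$ is the universal cover of a component of $K_j(\Gamma_V)$, and it lies in a convex product $P\times P^*$. Here $P^*$ is the $V^c$-block owning the remaining particles. We call $P$ *connected* if $V$ is. Every block is a product of connected blocks.

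For $e\in\partial V$, let $f_e(x)$ be the signed number of moves from $e$ to its end in $V$, along a path from a fixed base vertex to $x$. The **flux** of $P$ is the vector $F(P)\in\mathbb Z^{\partial V}$ given by
$$F_e(P)=f_e(x)+x(e)-\mu_e\qquad(x\in P).$$
It is independent of $x$, and it is the same for all the copies $P\times\{y\}$. The sum $F(P)+F(P^*)$ depends only on $V$, because particles enter and leave $e$ only through its two ends. We write $e$ also for the corresponding basis vector of $\mathbb Z^{\partial V}$.

Call $P$ *fenced* if $V\ne\mathcal V$ and $P^*$ owns a particle in $\Gamma_U$ for every component $U$ of $V^c$.

**Lemma 4.1.** *Let $C$ be a convex subcomplex, $c$ a vertex of $C$, and $U$ the set of vertices at which moves of $C$ occur. The fibre $C^\perp$ through $c$ is the $U^c$-block with*
$$\mu_e=c(e)-\min_{y\in C}y(e).$$
*In particular, every factor other than $X$ is a fenced block.*

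*Proof.* Let $C_x$ be the parallel copy of $C$ through a vertex $x$ of the fibre. A move from $x$ stays in the fibre exactly when it occurs at a vertex outside $U$ and is available throughout $C_x$. Availability can vary along $C_x$ only for a move that takes a particle from an edge $e\in\partial U$. The minimum of $y(e)$ on $C_x$ is $x(e)-\mu_e$, which gives the description. The block is fenced because its complementary block contains $C$. ∎

### Panels

A $\{w\}$-block $T$ is a tree, which we call a *panel*. A leafless subtree of $T$ is *filling* if, for some $\kappa$, every segment $\gamma$ of length $\kappa$ in it has the following property: for each $e\in\partial\{w\}$, there is a vertex of $\gamma$ at which $T$ owns no particle on $e$. By Lemma 4.1, $\gamma^\perp=T^*$ for such a segment.

A panel of level $j\ge2$ contains a filling line. To see this, park $j-2$ particles off $e$ and exchange the other two using three half-edges at $w$. This is an immersed hexagon in the graph $K_j(\Gamma_w)$, and $e$ is empty at one of its vertices. So an immersed closed path covering the core of that graph lifts to a filling line, the axis of an element $g$.

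If $j\ge3$, the panel contains a filling bush. The group $\pi_1K_j(\Gamma_w)$ is then nonabelian free. Take a conjugate $h$ of $g$ with a different axis, and the minimal subtree of $\langle g^N,h^N\rangle$ for large $N$. Every long segment of this subtree contains a full period of a translate of the axis of $g$.

Let $P$ be a connected $V$-block of level $j\ge2$. For each $w\in V$ it contains a *full* $w$-panel, meaning one of level $j$. Lemma 4.1 gives $P^\perp=P^*$. Applied to $\Gamma_V$, it also gives:

> **(Fill)** No hyperplane of $P$ crosses all the hyperplanes of a segment of length $\kappa$ in a filling subtree of a full panel of $P$.

**Lemma 4.2.** *Let $P$ be a connected $V$-block of level at least $2$.*

(a) *If $P\preceq Q$ for a $W$-block $Q$, then $V\subseteq W$ and $Q$ contains a parallel copy of $P$.*

(b) *If $P\preceq P'$ for a $V$-block $P'$, then $F(P)\le F(P')$. Every block $Q$ with $P\preceq Q\preceq P'$ is $\approx$ a $V$-block. Flux is a bijection from the $\approx$-classes of such $Q$ to the integer vectors between $F(P)$ and $F(P')$.*

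*Proof.* (a) The gate projection $P_1$ of $Q$ to $P$ satisfies $P_1\approx P$. So every filling line of a full panel has a parallel copy in $P_1$, and by (Fill) it lies in $P_1$. Hence $P_1$ has moves at every vertex of $V$, and it attains $x(e)=\mu_e$ for every $e\in\partial V$.

By Lemma 4.1, $P_1^\perp=P^*$. So $P_1\times\{y\}\subseteq Q$ for some $y\in P^*$. It follows that $V\subseteq W$, and that $P\times\{y\}$ reserves at least as many particles as $Q$ on each common boundary edge. Thus $P\times\{y\}\subseteq Q$.

(b) By (a) we may assume $P\subseteq P'$. Then $F(P)\le F(P')$, and every intermediate flux is realised by changing the $\mu_e$. In particular, flux depends only on the $\approx$-class.

Let $P\preceq Q\preceq P'$. The gate projection of $P'$ to $Q$ is $\approx Q$ and has moves only at $V$. So it lies in a $V$-block contained in $Q$, and that block is $\approx Q$.

Finally, two $V$-blocks in $P'$ with the same flux are equal or disjoint. Suppose that they are disjoint and that both are $\succeq P$. A hyperplane separating them is dual to a move $\gamma$ at some $w\in V$. It crosses every hyperplane common to the two blocks, so $P\preceq\gamma^\perp$. Since $\gamma^\perp$ is a $\{w\}^c$-block, this contradicts (a). ∎

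**Lemma 4.3.** *Let $Q$ be a fenced $W$-block, and let $Q^-\subseteq Q$ be a $W$-block obtained by increasing one $\mu_e$ by $1$. Then $Q^-$ is parallel to the coarse intersection of $Q$ with a translate of $Q$.*

*Proof.* Let $z\notin W$ be the other end of $e$. Since $Q$ is fenced, after passing to a parallel copy we may assume that $z$ is empty and $\mu_e\ge1$. Take $x\in Q^-$, and let $T$ be the $z$-panel through $x$ that owns the $\mu_e+1\ge2$ particles reserved by $Q^-$ on $e$, and all particles on the loops and pendant edges at $z$, but no others. Then $T\subseteq(Q^-)^*$.

Using the hexagon above, choose a geodesic $\gamma\subseteq T$ from $x$ to a translate $gx$ that passes through a vertex where $T$ owns no particle on $e$. The blocks $Q^-$ and $gQ^-$ are parallel, so $\mathcal H(Q^-)\subseteq\mathcal H(Q)\cap\mathcal H(gQ)$.

Conversely, every hyperplane of $\gamma$ separates $Q$ from $gQ$, since neither block has moves at $z$. So a hyperplane crossing both $Q$ and $gQ$ crosses $Q\cap\gamma^\perp$, where the fibre is taken through $x$. By Lemma 4.1, $y(e)\ge\mu_e+1$ on $\gamma^\perp$. Hence $Q\cap\gamma^\perp\subseteq Q^-$. ∎

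## 5. Blocks under quasi-isometries

Call $B\subseteq X$ *stable* if, for each labelled complex $Y$ and each $\lambda$, there is $D$ such that every $(\lambda,\lambda)$-quasi-isometry $X\to Y$ sends $B$ to within Hausdorff distance $D$ of a factor.

Stability is preserved by $\approx$ and by quasi-isometries of $X$. By Lemma 2.1, coarse intersections of stable convex subcomplexes are stable. Repeated use of Lemma 4.3 therefore gives:

> **(Sub)** Every $W$-block contained in a stable fenced $W$-block is stable.

Call a $V$-block **good** if $V$ and $V^c$ are nonempty and connected and its level lies in $[3,n-3]$. If $P$ is good, then $P$ is fenced and $P^*$ is good.

**Lemma 5.1.** *Let $P$ be a good $V$-block.*

(a) *There are rigid bushes $C_w\subseteq P^*$, for $w\in V^c$, with $\mathcal H(P)=\bigcap_w\mathcal H(C_w^\perp)$. In particular, $P$ is stable.*

(b) *If $\psi$ is a quasi-isometry of $X$, then $\psi(P)$ is $\approx$ a connected fenced block.*

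*Proof.* (a) Let $C_w$ be a filling bush in a full $w$-panel of $P^*$. Let $C_1$ be a filling bush in a full panel of $P$. If $R$ is a large square in $C_w\times C_1$, then $R^\perp$ has level $0$ by Lemma 4.1, and so is a point. Thus $C_w$ is rigid, and $C_w^\perp$ is stable by Proposition 3.1.

By (Fill) for $P^*$, the bushes $C_w$ satisfy the hypothesis of Lemma 2.1. By Lemma 4.1, their convex hull $C$ has $C^\perp$ parallel to $P$.

(b) By (Fill), a filling line in a full panel crosses a uniformly spaced sequence of hyperplanes, no two of which are crossed by a common hyperplane of $P$. Such a line is contracting, hence Morse, in $P$ [CS]. So $P$ is not quasi-isometric to a product of two unbounded blocks. Also $P\not\approx X$, by Lemma 4.2(a).

Therefore $\psi(P)$ is $\approx$ a fenced $V'$-block with exactly one unbounded connected direct factor. That factor is a $W$-block for a component $W$ of $V'$. It is fenced, because each component of $W^c$ contains a component of $V'^c$. ∎

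**Lemma 5.2.** *Let $P$ be good, and let $\phi:X\to Y$ be a quasi-isometry with $\phi(P)\approx Q$. Assume either that $Y$ is a RAAG and $Q$ is a coset $gA_\Sigma$, or that $Y=X$ and $Q$ is a connected block of level at least $2$. Then $\phi(P^*)\approx Q^\perp$.*

*Proof.* By minimality of cosets, or by Lemma 4.2(a), every factor $Q'\approx Q$ contains a parallel copy of $Q$. For the same reason, every translate of $Q$ that is $\approx Q$ is parallel to $Q$. So the parallel set $\Pi=Q\times Q^\perp$ meets $Q'$ and is invariant under the stabiliser of $Q'$. Hence the vertices of $Q'$ lie within $\nu$ of $\Pi$.

By stability, the sets $\phi(gP)$ for $g\in G(P)$ are uniformly close to such factors $Q'$. The translates $gP$ coarsely cover $P\times P^*$, so $\phi(P^*)\preceq\Pi$. Since $P^*$ is stable, $\phi(P^*)$ is then $\approx$ a convex subcomplex $Q_1\times Q_2$ of $Q\times Q^\perp$. The coarse intersection of $P$ and $P^*$ is a point, so $Q_1$ is bounded. Thus $\phi(P^*)\preceq Q^\perp$.

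For the converse, apply Lemma 5.1(a) to $P^*$, and then Proposition 3.1. They show that $\phi(P^*)$ is $\approx$ the coarse intersection of factors $C_w'^\perp$, where each $C_w'$ is minimal and $C_w'\preceq Q$. Then $\mathcal H(C_w')\subseteq\mathcal H(Q)$, so $Q^\perp\preceq C_w'^\perp$ for every $w$. ∎

In Sections 6 and 7 we assume that $n\ge7$ and that $\phi:X\to A$ is a quasi-isometry to a RAAG, with quasi-inverse $\bar\phi$. We show that $\Gamma$ is linear.

## 6. The multigraph $\Gamma^\circ$ has no cycle

**Lemma 6.1.** *Let $P\subseteq P^+$ be good $V$-blocks with $F(P^+)=F(P)+e$. Let $\psi$ be a quasi-isometry of $X$ with bounded displacement on $P$. Then $\psi(P^+)$ is $\approx$ a $V$-block of flux $F(P)+e$.*

*Proof.* Let $j\ge3$ be the level of $P$. Choose $P^-\subseteq P$ of flux $F(P)-e$. By Lemma 5.1, $\psi(P^+)\approx Q$ for a stable connected fenced $W$-block $Q$. By Lemma 4.2(a), $V\subseteq W$, and after passing to parallel copies we have $P^-\subseteq P\subseteq Q$.

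By Lemma 4.2(b), exactly three classes of blocks lie between $P^-$ and $P^+$. The map $\psi$ fixes the classes of $P^-$ and $P$. Applying a quasi-inverse of $\psi$, we obtain:

> $(*)$ Every stable set $B$ with $P^-\preceq B\preceq Q$ is $\approx$ one of $P^-$, $P$, $Q$.

Since $V^c$ is connected and is not contained in $W$, every component of $W\setminus V$ meets an edge of $\partial W$. So, using only moves at $W\setminus V$, we can bring all particles owned by $Q$ but not by $P^-$ onto edges of $\partial W$. Reserve them there. This gives a $W$-block $Q^-\subseteq Q$ of level $j-1\ge2$ that contains a parallel copy of $P^-$.

The block $Q^-$ is stable by (Sub). Its level is too small for it to contain a copy of $P$. So $(*)$ gives $Q^-\approx P^-$, and Lemma 4.2(a) gives $W=V$.

All $V$-blocks between $P^-$ and $Q$ are stable by (Sub). By $(*)$ and Lemma 4.2(b), exactly three integer vectors lie between $F(P)-e$ and $F(Q)$. Since $F(Q)\ge F(P)$, this forces $F(Q)=F(P)+e$. ∎

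Call a good block $P$ *standard* if $\phi(P)\approx A_\Sigma$ for some $\Sigma$. There are only finitely many $\approx$-classes of standard blocks. If $P$ is standard, then so is $P^*$, by Lemma 5.2.

**Lemma 6.2.** *If $P$ is a standard $V$-block of level at most $n-4$ and $e\in\partial V$, then there is a standard $V$-block of flux $F(P)+e$.*

*Proof.* Since $V^c$ is connected, some parallel copy of $P$ has $\mu_e\ge1$. That copy lies in a good block $P^+$ of flux $F(P)+e$. Write $\phi(P)\approx A_\Sigma$ and $\phi(P^+)\approx bA_{\Sigma'}$.

The coset $bA_{\Sigma'}$ contains a parallel copy of $A_\Sigma$, so we may choose $b\in A_{\operatorname{lk}\Sigma}$. Then $\psi=\bar\phi b^{-1}\phi$ has bounded displacement on $P$, and $\phi(\psi(P^+))\approx A_{\Sigma'}$. Now apply Lemma 6.1. ∎

Suppose that $\Gamma^\circ$ has a cycle, possibly of length two. Take an edge $e$ of the cycle and a spanning tree containing $e$. Deleting $e$ from this tree splits $\mathcal V$ into connected sets $V$ and $V^c$. The cycle supplies a second edge $e'\in\partial V$.

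After composing $\phi$ with a translation, some $V$-block $P$ of level $3$ is standard. Since $3\le n-4$, Lemma 6.2 gives a standard $V$-block of level $4$ and flux $F(P)+e$. Its complementary block is standard and has level $n-4$.

Apply Lemma 6.2 to that complementary block and the edge $e'$, and take the complementary block again. We obtain a standard $V$-block of level $3$ and flux $F(P)+e-e'$.

Iterating gives standard blocks of flux $F(P)+k(e-e')$ for all $k\ge0$. By Lemma 4.2(b) they lie in distinct $\approx$-classes, a contradiction. Hence $\Gamma^\circ$ is a tree.

## 7. The tree $\Gamma^\circ$ does not branch

Suppose that $v$ has degree at least $3$ in $\Gamma^\circ$. Call the components of $\Gamma^\circ-v$ *branches*. If some branch has a vertex carrying a loop of $\Gamma$, let $V_0$ be such a branch and put $m=1$. Otherwise let $V_0$ be any branch and put $m=2$.

Let $V_1,V_2$ be two other branches, and let $e_i$ be the edge joining $v$ to $V_i$. Put
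$$k_0=m-1,\qquad k_1=2,\qquad k_2=n-3-m\ge2.$$
Then $k_0+k_1+k_2=n-2$. The subscripts of $V$, $e$ and $k$ are read modulo $3$.

### A chain of blocks

Place $k_i$ particles on $e_i$, and call the two remaining particles *active*. Define vertices $x_t\in X$, for $t\in\mathbb Z$, as follows. At $x_t$ the active particles lie on $e_t$ and $e_{t+1}$. We pass to $x_{t+1}$ by moving the one on $e_t$ through $v$ to $e_{t+2}$.

Let $B_t$ be the $V_t$-block of level $k_t+1$ through $x_t$. For $i=1,2$, let $S_i$ be the $V_i$-block of level $k_i$ through $x_0$. Then $B_t$ has a parallel copy through $x_{t-1}$, and $S_i$ has one through every $x_t$. Consequently
$$B_{t\pm1}\preceq B_t^*,\qquad S_i\preceq B_t\ \text{ if }t\equiv i,\qquad S_i\preceq B_t^*\ \text{ if }t\not\equiv i.\tag{7.1}$$
Each $B_t$ is unbounded, by the choice of $m$. It is good if $t\not\equiv0$.

For $t\equiv0$, start at $x_t$ and move the other active particle to $e_0$. If $m=1$, also move to $e_0$ one of the $n-4\ge3$ particles on $e_2$. We obtain a good $V_0$-block $B_t^+\succeq B_t$ of level $3$. Its complementary block satisfies $(B_t^+)^*\succeq S_1$ and $(B_t^+)^*\succeq S_2'$, for some $V_2$-block $S_2'\preceq S_2$ of level at least $2$.

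By Lemma 5.1 and (Sub), all the blocks $B_t$ and $S_i$ are stable.

For a vertex $x\in X$ and $i=1,2$, let $n_i(x)$ be the number of particles in $\Gamma_{V_i}$. Let $n_0(x)$ be the total number in the graphs $\Gamma_{V'}$, over all other branches $V'$. These functions change only under moves at $v$, and $n_0+n_1+n_2\le n$. Their subscripts are also read modulo $3$.

**Lemma 7.1.** *Let $\psi$ be a quasi-isometry of $X$ with bounded displacement on $S_1\cup S_2$. For each $t$ there is a convex line $\ell\preceq\psi(B_t)$ such that $n_t\ge k_t+1$ throughout the parallel set of $\ell$. If $t\not\equiv0$, then $\psi(B_t)$ is $\approx$ a $V_t$-block $R$ of level at least $3$, and $\ell$ can be chosen in $R$.*

*Proof.* First let $t\equiv0$. By Lemma 5.1(b), $\psi((B_t^+)^*)\approx Q$ for a connected $W$-block $Q$. We have $S_1,S_2'\preceq Q$. So $Q$ has level at least $2$ and $W\supseteq V_1\cup V_2$. Since $W$ is connected, it contains $v$. By Lemma 5.2,
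$$\psi(B_t)\preceq\psi(B_t^+)\approx Q^*.$$
Hence a convex line $\ell\preceq\psi(B_t)$ has no moves at $V_1\cup V_2\cup\{v\}$.

The set $\psi(B_t)$ is $\approx$ an unbounded block. Take an unbounded connected direct factor of this block.

- If its level is at least $2$, let $\ell$ be a filling line in a full panel $T$. The parallel set is $\ell\times T^*$, and on it $n_0\ge2\ge m$.
- If its level is $1$, it is a tree, and we let $\ell$ be any line in it. This line is a non-backtracking motion of one particle inside a branch. That branch therefore carries a loop, so $m=1$. On each parallel copy of $\ell$, the function $n_0$ is constant and positive.

In both cases $n_0\ge m=k_0+1$ on the parallel set.

Now let $t\equiv i\in\{1,2\}$, and let $i'=3-i$. Write $\psi(B_t^*)\approx Q$ for a connected $W$-block $Q$. By (7.1), $S_{i'}\preceq Q$, so $Q$ has level at least $2$ and $W\supseteq V_{i'}$. Also $\psi(B_s)\preceq Q$ for the index $s\in\{t-1,t+1\}$ with $s\equiv0$. By the first case, $W$ meets a second branch, and hence contains $v$. By Lemma 5.2, $\psi(B_t)\approx Q^*$.

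By Lemma 5.1(b), $\psi(B_t)$ is also $\approx$ a connected $W'$-block $R$. Since $S_i\preceq R\preceq Q^*$, Lemma 4.2(a) gives $V_i\subseteq W'$ and $v\notin W'$. So $W'=V_i$. Finally $R\not\approx S_i$, because $B_t\not\approx S_i$. Thus the level of $R$ exceeds $k_i$, and we take for $\ell$ a filling line in a full panel of $R$. ∎

### Moving the chain to the identity of $A$

Call cosets $Q,Q'$ in $A$ *orthogonal* if $Q'\preceq Q^\perp$. This relation is symmetric. If two cosets are orthogonal, or comparable under $\preceq$, then their parallel sets meet.

Write $\phi(B_t)\approx b_tA_{\Sigma_t}$. Of two consecutive blocks $B_t$, at least one is good. So (7.1) and Lemma 5.2 show that consecutive cosets are orthogonal, and in particular
$$\Sigma_{t\pm1}\subseteq\operatorname{lk}\Sigma_t.\tag{7.2}$$
It follows that the cosets corresponding to $S_1$ and $S_2$ are orthogonal. After a translation we may assume $\phi(S_i)\approx A_{\Theta_i}$ for $i=1,2$.

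For each $i$, the coset $b_tA_{\Sigma_t}$ is either $\succeq A_{\Theta_i}$ or orthogonal to it. By the Helly property we can choose $b_t$ in the intersection of the parallel sets of $A_{\Theta_1}$ and $A_{\Theta_2}$. This intersection is
$$A_{\operatorname{lk}(\Theta_1\cup\Theta_2)}\times A_{\Theta_1}\times A_{\Theta_2}.$$
Each $\Theta_i$ lies in $\Sigma_t$ or in $\operatorname{lk}\Sigma_t$. So deleting the last two coordinates of $b_t$ does not change the $\approx$-class of the coset, and we may assume $b_t\in A_{\operatorname{lk}(\Theta_1\cup\Theta_2)}$.

The map $\psi_t=\bar\phi b_t^{-1}\phi$ has bounded displacement on $S_1\cup S_2$, and $\psi_t(B_t)\approx\bar\phi(A_{\Sigma_t})$. Apply Lemma 7.1 to $\psi_t$ and $B_t$. We get a line $\ell_t$, and for $t\not\equiv0$ a block $R_t$. Choose them to depend only on $\Sigma_t$ and on $t$ modulo $3$. Then the parallel sets $\Pi_t=\ell_t\times\ell_t^\perp$ form a **finite** family.

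Let $s,t$ be consecutive integers with $s\not\equiv0$. By (7.2) and two applications of Lemma 5.2,
$$\ell_t\preceq\bar\phi(A_{\Sigma_t})\preceq\bar\phi(A_{\operatorname{lk}\Sigma_s})\approx\psi_s(B_s^*)\approx R_s^\perp\preceq\ell_s^\perp.$$
So $\ell_t$ has a parallel copy in $\Pi_s$. Hence $\Pi_t\cap\Pi_{t+1}\ne\varnothing$ for all $t$.

### The contradiction

Let $\mathcal T$ be the tree dual to the pairwise disjoint hyperplanes at $v$. The functions $n_i$ descend to its vertices. Each $\Pi_t$ projects to a subtree $\mathcal T_t$ on which $n_t\ge k_t+1$, and consecutive subtrees meet.

Root $\mathcal T$. Since the family is finite, we can choose $t$ for which $\mathcal T_t$ is farthest from the root. The vertex of $\mathcal T_t$ nearest the root then lies in every subtree of the family that meets $\mathcal T_t$. In particular it lies in $\mathcal T_{t-1}$ and $\mathcal T_{t+1}$. At this vertex,
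$$n\ge n_0+n_1+n_2\ge k_0+k_1+k_2+3=n+1,$$
which is absurd. So $\Gamma^\circ$ is a point or a path, and Theorem A is proved. ∎

## 8. Proof of Theorem B

Let $v$ be the central vertex of $T_0$, and let $w_0,w_1,w_2$ be the other essential vertices. Identify the three tripods $\Gamma_{w_i}$, matching their inner edges. Let $J^p=\pi_1K_p(\Gamma_{w_i})$, based at the configuration with all particles on the inner edge.

Adding a particle on that edge embeds the graph $K_p(\Gamma_{w_i})$ in $K_{p+1}(\Gamma_{w_i})$. So $J^0=J^1=1$, and $J^2\le\dots\le J^6$ is a chain of free factors, of ranks $1,3,6,10,15$.

Record the numbers $(p_0,p_1,p_2)$ of particles in the three tripods. This makes $K_6(T_0)$ a graph of spaces over $\Lambda=K_6(\Gamma_v)$. The vertices of $\Lambda$ are the triples with sum $5$ or $6$. Each triple of sum $5$ is joined to the three triples obtained by increasing one entry. The vertex group is $J^{p_0}\times J^{p_1}\times J^{p_2}$. Each edge carries the group of its end of sum $5$, and all maps are inclusions.

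### The central part

Let $\Lambda_0$ be spanned by the triples with at least two entries $\ge2$. It is the union of the three subgraphs $\{p_i,p_j\ge2\}$, which meet only at $(2,2,2)$. Each is a hexagon with three pendant edges.

The subgraph $\{p_0,p_1\ge2\}$ contributes the products $J^4\times J^2$, $J^3\times J^3$ and $J^2\times J^4$, amalgamated in this order. It also contributes one stable letter centralising $J^2\times J^2$, from an edge of the hexagon at $(2,2,1)$.

So the group $N$ over $\Lambda_0$ is generated by copies $J_{ij}$ of $J^4$, for ordered pairs $i\ne j$, and by letters $h_{ij}=h_{ji}$. Write $J_{ij}^p$ for the copy of $J^p$ in $J_{ij}$. The relations are
$$J_{ij}^2=J_{ik}^2,\qquad [J_{ij}^p,J_{ji}^{6-p}]=1\quad(p=2,3,4),\qquad [h_{ij},J_{ij}^2]=1,$$
where the first identifies the two copies of the generator of $J^2$. Thus $N$ is a RAAG, and the symmetric group $\mathfrak S_3$ acts on it by permuting indices. Let $\tau_i$ be the transposition fixing $i$.

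### The rest of $\Lambda$

It consists of three symmetric parts. The part for $i=0$ has two pieces.

- The subgraph $\{p_0\ge4\}$ has one cycle and meets $\Lambda_0$ in $(4,2,0)$ and $(4,0,2)$. It contributes a letter $s$ conjugating $J_{01}^4$ to $J_{02}^4$ by $\tau_0$, and a letter centralising $J_{01}^4$. It also contributes a free factor $F_9$, since $J^6=J^4*F_9$.
- The vertex $(3,1,1)$ is joined to $(3,2,1)$, $(3,1,2)$ and $(4,1,1)$. It contributes a letter conjugating $J_{01}^3$ to $J_{02}^3$ by $\tau_0$, and a letter centralising $J_{01}^3$.

Multiply the two centralising letters by $s$, and do the same for $i=1,2$. We obtain
$$B_6(T_0)\cong G_0*F_{27}.$$
Here $G_0$ is the following multiple HNN extension of $N$. For each $i$, with remaining indices $j<k$, and for each $p\in\{3,4\}$, there are **two** stable letters conjugating $J_{ij}^p$ to $J_{ik}^p$ by $\tau_i$.

Define another multiple HNN extension $A_0$ of $N$. For each ordered pair $i\ne j$ and each $p\in\{3,4\}$, add **one** letter centralising $J_{ij}^p$. The group $A_0$ is a RAAG.

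### A common cover

Both groups are one-vertex graphs of groups. We build six-sheeted covers, with sheets indexed by $\sigma\in\mathfrak S_3$ and with $N$ acting trivially on the set of sheets.

For $A_0$, let the letter for $(i,j,p)$ send $\sigma$ to $\tau_i\sigma$. The cover has six copies of $N$. For each $j\ne i$ and each $p\in\{3,4\}$, the copies $\sigma$ and $\tau_i\sigma$ are joined by exactly two edges that identify their subgroups $J_{ij}^p$ by the identity.

For $G_0$, let the letters with index $i$ send $\sigma$ to $\sigma\tau_i=\tau_{\sigma(i)}\sigma$. Identify the vertex group on sheet $\sigma$ with $N$ through the automorphism $\sigma$. An edge from $\sigma$ to $\sigma\tau_i$ then identifies $\sigma(a)$ with $\sigma\tau_i(\tau_i(a))=\sigma(a)$, for $a\in J_{ij}^p$.

So for each $p$ there are two edges from $\sigma$ to $\sigma\tau_i$ that glue $J_{\sigma(i)\sigma(j)}^p$ by the identity. There are also two edges in the opposite direction that glue $J_{\sigma(i)\sigma(k)}^p$ by the identity. This is the same graph of groups as for $A_0$.

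Hence $G_0$ and $A_0$ contain a common subgroup $G_1$ of index $6$. Let $F_{27}$ act trivially on the sheets. Then $B_6(T_0)$ and the RAAG $A_0*F_{27}$ both contain $G_1*F_{162}$ with index $6$. Since $T_0$ is not linear, $B_6(T_0)$ is not a RAAG, by [KKP]. ∎
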